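\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\LL{{\mathbb L}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fp{{\mathfrak p}}
\def\eps{\varepsilon}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\GSp{{\rm GSp}}
\def\PSp{{\rm PSp}}
\def\Hom{{\rm Hom}}
\def\Inj{{\rm Inj}}
\def\Gr{{\rm Gr}}
\def\Vect{{\rm Vect}}
\def\Burn{{\rm Burn}}
\def\ind{{\rm ind}}
\def\sgn{{\rm sgn}}

\title{On the motivic class of the classifying stack of $\PGL_n$}
\author{Claude}
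\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in the Grothendieck ring of complex algebraic stacks, the class of $B\PGL_n$ is the inverse of the class of $\PGL_n$ whenever $n$ divides $420$. This was known for $n\le 3$. The proof uses idempotents which record the index of a Brauer class, and an induction theorem from solvable subgroups. The same formula follows for $\PSp_{2n}$ when $4\nmid n$, and for infinitely many further quotients of special linear groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of S.~Lang, a connected algebraic group $G$ over a finite field has no non-trivial torsor. The number of points of the classifying stack $BG$, counted with automorphisms, is therefore the inverse of the number of points of $G$. For $\PGL_n$ this is Wedderburn's theorem on finite division algebras. The Grothendieck ring of stacks (\cite{BD}, \cite{Ek1}) gives a meaning to such a count over any field, and the corresponding equality
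\begin{equation}\label{ecf}
\{BG\}=\{G\}^{-1}
\end{equation}
is known as the \emph{expected class formula}. Its right hand side is given by the Bruhat decomposition. Its left hand side involves the torsors over all extensions of the ground field, and for $\PGL_n$ these include division algebras.

The formula is immediate for special groups, such as $\GL_n$, $\SL_n$ and $\Sp_{2n}$. It was proved by D.~Bergh for $\PGL_2$ and $\PGL_3$ (\cite{Be}), by A.~Dhillon and M.~Young and by M.~Talpo and A.~Vistoli for $\SO_n$ (\cite{DY}, \cite{TV}), and by R.~Pirisi and M.~Talpo for $G_2$, ${\rm Spin}_7$ and ${\rm Spin}_8$ (\cite{PT}). F.~Scavia showed that it fails for certain non-split tori (\cite{Sc}). We know of no published case of $\PGL_n$ with $n\ge4$.

\smallskip

The problem runs parallel to that of the stable rationality of $B\PGL_n$, that is, of the centre of the generic division algebra of degree $n$. After the work of E.~Formanek, of C.~Bessenrodt and L.~Le~Bruyn, and of A.~Schofield, the latter has a positive answer for the divisors of $420$ (\cite{Fo}, \cite{BL}, \cite{Scho}). But stable rationality is a statement about an open subset, whereas \eqref{ecf} takes every stratum into account. Two questions arise.\smallskip

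\noindent$\bullet$~Does \eqref{ecf} hold for $\PGL_n$ in the degrees where stable rationality is known?\smallskip

\noindent$\bullet$~Can \eqref{ecf} be reduced, as stable rationality can, to degrees which are prime powers?\smallskip

We answer both in the affirmative over $\C$ (Theorem~\ref{main} and Proposition~\ref{mass}). We do not decide \eqref{ecf} for the other values of $n$.

\smallskip

In \S\ref{index} we attach to a Brauer class orthogonal idempotents $\eps_1,\eps_2,\dots$ of the Grothendieck ring. After multiplication by $\eps_d$, twisted vector bundles are counted as if they were vector spaces over a division algebra with $\LL^{d^2}$ elements, $\LL$ being the class of the affine line. The first of these idempotents comes from the relation $[C]^2=[C][\P^1]$ for a conic (see \cite{Ko}). The difference between the two sides of \eqref{ecf} becomes a sum of ``masses'' of division algebras, which are multiplicative in the degree.

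In \S\ref{finite} we show that two finite $G$-sets with isomorphic permutation lattices have the same class. As a result, every computation over the classifying stack of a finite group can be carried out on its solvable subgroups (Theorem~\ref{solv}).

The masses in degrees $4$, $5$ and $7$ are computed in \S\ref{pgl}. In degree $4$ we follow Albert's theorem that such an algebra is a biquadratic crossed product, and meet the torus of \cite{AS}. In prime degree, the induction theorem replaces the symmetric group by the affine group of the line, as in the work of E.~Beneish on stable rationality (\cite{Ben}). There we compare the maximal torus of $\PGL_p$ with that of $\SL_p$, which is the idea of \cite{BL}. In degree $7$ one term survives this comparison. We evaluate it with Euclid's algorithm, in the spirit of G.~Anderson's treatment of Selberg sums (\cite{An}). Finally, in \S\ref{other}, the same masses give \eqref{ecf} for infinite families of groups of types $A$ and $C$.

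\section{On the notion of index in the Grothendieck ring}\label{index}

All stacks are algebraic, of finite type over $\C$, with affine stabilizers. A \emph{point} of a stack is a morphism to it from the spectrum of a field containing $\C$.

\subsection{The ring $K(\cS)$}

For a stack $\cS$, the group $K(\cS)$ is generated by the classes $[\cX]$ of stacks over $\cS$. The relations are $[\cX]=[\cY]+[\cX\setminus\cY]$ for $\cY$ closed in $\cX$, and $[\mathcal E]=[\cX\times\A^r]$ for a vector bundle $\mathcal E$ of rank $r$ on $\cX$. The fibre product makes it a ring. Morphisms of stacks induce pull-backs and push-forwards, which satisfy the projection formula. We write $\int_\cS$ for the push-forward to $K=K({\rm Spec}\,\C)$, and $\{\cS\}=\int_\cS1$.

The second relation implies that a $\GL_n$-torsor over $\cX$ has class $\{\GL_n\}[\cX]$. Hence $\{\GL_n\}$ is invertible, and $K(\cS)$ is an algebra over
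\[
\Lambda=\Z\big[\LL,\ \LL^{-1},\ (\LL^n-1)^{-1}\ (n\ge1)\big].
\]

\begin{lem}\label{generic}
Let $x\in K(\cS)$. Suppose that every integral variety over $\cS$ has a dense open subset on which $x$ pulls back to zero. Then $x=0$.
\end{lem}

\begin{proof}
The stack $\cS$ is stratified by quotients of algebraic spaces by general linear groups (\cite{Kr}, Proposition 3.5.9). Thus $1$ is a $\Lambda$-linear combination of classes of varieties $Y$ over $\cS$. By noetherian induction we may subdivide these until $x$ vanishes on each $Y$. Then $x[Y]=0$ by the projection formula.
\end{proof}

For instance, a torsor under an affine group scheme over $\cS$ which is trivial at every point has the same class as the group scheme.

For $G$ connected reductive of rank $\ell$, with $N$ positive roots and Weyl group $W$, the Bruhat decomposition gives
\[
\{G\}=(\LL-1)^\ell\,\LL^N\sum_{w\in W}\LL^{l(w)}.
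\]
This is a unit of $\Lambda$, and it is invariant under isogeny.

\begin{lem}\label{real}
The map $\Lambda\to K$ is injective. If $G$ is connected reductive and $\{BG\}\in\Lambda$, then $\{BG\}=\{G\}^{-1}$.
\end{lem}

\begin{proof}
The Hodge--Deligne polynomial extends to a homomorphism $K\to\Q(u,v)$ which sends $\LL$ to $uv$ (\cite{Ek1}), and so is injective on $\Lambda$. It is multiplicative on torsors under connected groups (\cite{DL}). Embedding $G$ in $\GL_r$ and writing $\{BG\}=\{\GL_r/G\}\{\GL_r\}^{-1}$, we see that $\{BG\}$ and $\{G\}^{-1}$ have the same image.
\end{proof}

\subsection{Twisted bundles}

Let $\alpha$ be a $\Gm$-gerbe on $\cS$. An \emph{$\alpha$-bundle} is a vector bundle of weight one on the gerbe. We only consider gerbes which admit an $\alpha$-bundle of positive rank. At a point of $\cS$, the ranks of the $\alpha$-bundles are the multiples of the index $\ind\,\alpha$ of the Brauer class.

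If $W$ and $V$ are $\alpha$-bundles, then $\Hom(W,V)$ is an ordinary vector bundle on $\cS$, and the Grassmannian $\Gr_r(V)$ of subbundles of rank $r$ is a stack over $\cS$. We denote by $\Vect_n(\alpha)$ the stack over $\cS$ of $\alpha$-bundles of rank $n$. For $d\mid n$ we put
\[
g(n,d)=\prod_{i=0}^{n/d-1}\big(\LL^{nd}-\LL^{id^2}\big)\in\Lambda^*.
\]

\begin{prop}\label{idem}
There are orthogonal idempotents $\eps_d=\eps_d(\alpha)\in K(\cS)$, $d\ge1$, almost all zero and of sum $1$, whose formation commutes with pull-back, and such that:

{\rm(i)} If $\ind\,\alpha$ divides $r$ at every point, then $\eps_d=0$ for $d\nmid r$.

{\rm(ii)} For an $\alpha$-bundle $V$ of rank $N\ge d$, one has $\eps_d\,[\Gr_d(V)]=\eps_d\,\dfrac{\LL^{dN}-1}{\LL^{d^2}-1}$.

{\rm(iii)} The product $\eps_d\,[\Vect_n(\alpha)]$ is $\eps_d/g(n,d)$ if $d\mid n$, and zero otherwise.
\end{prop}

\begin{proof}
Let $I_r\subset K(\cS)$ be spanned by the classes of the stacks on which there is an $\alpha$-bundle of some rank $s$ with $1\le s\le r$. In particular $I_0=0$. These subgroups are ideals, and they are preserved by pull-back and push-forward.

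Let $W,V$ be $\alpha$-bundles of ranks $r\le N$ on a stack $\cY$. Stratify $\Hom(W,V)$ by the rank of the map. On the strata of rank strictly between $0$ and $r$, the image is an $\alpha$-bundle of that rank. The locus of injective maps therefore satisfies
\begin{equation}\label{inj}
[\Inj(W,V)]\equiv\LL^{rN}-1\pmod{I_{r-1}}.
\end{equation}
Over $\Gr_r(V)$ this locus is $\Inj(W,U)$, where $U$ is the tautological subbundle. Applying \eqref{inj} to it we get, in $K(\cY)$,
\begin{equation}\label{grass}
(\LL^{r^2}-1)[\Gr_r(V)]\equiv\LL^{rN}-1\pmod{I_{r-1}}.
\end{equation}

Now fix an $\alpha$-bundle $V$ of rank $N$ on $\cS$. For $r\le N$ put
\[
h_r=\frac{\LL^{r^2}-1}{\LL^{rN}-1}\,[\Gr_r(V)]\in I_r,\qquad
\eta_r=\prod_{s=1}^r(1-h_s).
\]
Pushing \eqref{grass} forward gives $(1-h_r)I_r\subset I_{r-1}$, so that $\eta_rI_r=0$. Since $1-\eta_r\in I_r$, the element $1-\eta_r$ is an idempotent generating $I_r$. It is thus independent of $V$, and the formula for $\eta_r$ shows that it commutes with pull-back. We have $\eta_0=1$ and $\eta_N=0$. Set $\eta_r=0$ for $r>N$, and $\eps_d=\eta_{d-1}-\eta_d$. These are orthogonal idempotents of sum $1$, with $\eps_d\in I_d$ and $\eps_dI_{d-1}=0$. Hence $\eps_d(1-h_d)\in\eps_dI_{d-1}=0$, which is (ii).

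By (ii), an identity $\eps_dx=0$ may be checked after pull-back to $\Gr_d(V)$. In the rest of the proof we may thus assume that there is an $\alpha$-bundle $W$ of rank $d$.

For (i), Lemma~\ref{generic} allows us to assume also that there is an $\alpha$-bundle $V'$ of rank $r$. If $r<d$, then $1\in I_{d-1}$ and $\eps_d=0$. If $r>d$, the cokernel has rank $r-d$ on $\Inj(W,V')$, so that $\eps_d$ vanishes there by induction on $r$. By \eqref{inj} it vanishes on $\cS$.

The case $d\nmid n$ of (iii) follows from (i). Let $n=md$, and let $V'$ be the universal bundle on $\Vect_n(\alpha)$. The stack of isomorphisms $W^m\to V'$ is $\cS$ itself. We compute its class over $\Vect_n(\alpha)$ by choosing the $m$ components in turn. Given an injection $W^i\to V'$, the next component ranges over the complement of $\Hom(W,W^i)$ in $\Hom(W,V')$, up to strata which lie in $I_{d-1}$. This yields $\eps_d=\eps_d\,g(n,d)[\Vect_n(\alpha)]$.
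\end{proof}

Relations between indices over fields can be carried over to the idempotents.

\begin{lem}\label{transfer}
Let $\alpha_1,\dots,\alpha_k,\beta$ be gerbes on $\cS$. Suppose that $\ind\,\beta$ divides $r$ at every point where $\ind\,\alpha_i$ divides $d_i$ for all $i$. Then $\eps_e(\beta)\prod_i\eps_{d_i}(\alpha_i)=0$ for $e\nmid r$.
\end{lem}

\begin{proof}
By (ii) we may pull back to a product of Grassmannians, on which (i) applies to $\beta$.
\end{proof}

\subsection{The mass of division algebras}

A central extension $1\to\Gm\to\tilde G\to G\to1$ defines a gerbe $\alpha$ on $BG$, namely $B\tilde G$. The representations of $\tilde G$ of weight $m$ give $m\alpha$-bundles, and
\[
\Vect_n(\alpha)=B\big((\tilde G\times\GL_n)/\Gm\big),
\]
where $\Gm$ is embedded diagonally. The case $n=1$ of Proposition~\ref{idem}(iii) reads
\begin{equation}\label{eps1}
\eps_1(m\alpha)=(\LL-1)\,[B(\tilde G/\mu_m)]\in K(BG).
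\end{equation}
On $B\PGL_n$ we let $\alpha$ be the gerbe defined by $\GL_n$.

\begin{defn}
The mass of the division algebras of degree $e$ and of exponent dividing $m$ is
\[
M(e,m)=\int_{B\PGL_e}\eps_e(\alpha)\,\eps_1(m\alpha)\in K.
\]
\end{defn}

When $e\mid m$, the factor $\eps_1(m\alpha)$ equals $1$. We write $M(e)=M(e,e)$.

\begin{prop}\label{mass}
{\rm(i)} For $e\mid n$ one has
\[
\int_{B\PGL_n}\eps_e(\alpha)\,\eps_1(m\alpha)=\frac{g(e,e)}{g(n,e)}\,M(e,m).
\]
For $m\mid n$ one has
\begin{equation}\label{massformula}
\{B(\SL_n/\mu_m)\}=\int_{B\PGL_n}\eps_1(m\alpha)=\{\SL_n\}^{-1}+\sum_{e\mid n,\ e>1}\frac{g(e,e)}{g(n,e)}\,M(e,m).
\end{equation}

{\rm(ii)} If $a$ and $b$ are coprime, then $M(ab,m)$ is the product of $M(a,m)M(b,m)$ by a unit of $\Lambda$.
\end{prop}

\begin{proof}
(i) The classifying stack of $(\GL_n\times\GL_e)/\Gm$ is $\Vect_e(\alpha)$ over $B\PGL_n$, and $\Vect_n(\alpha)$ over $B\PGL_e$. The two gerbes have the same pull-back to it. Integrating $\eps_e(\alpha)\eps_1(m\alpha)$ in both ways gives the first formula. The determinant makes $B(\SL_n/\mu_m)$ a $\Gm$-torsor over $B(\GL_n/\mu_m)$. So \eqref{massformula} follows from \eqref{eps1} and from $1=\sum_{e\mid n}\eps_e(\alpha)$.

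(ii) Write $1=u+v$ with $b\mid u$ and $a\mid v$. If a Brauer class $\beta$ has index $e$ dividing $ab$, its primary components $u\beta$ and $v\beta$ have indices $\gcd(e,a)$ and $\gcd(e,b)$. By Lemma~\ref{transfer}, a gerbe $\beta$ whose index divides $ab$ at every point satisfies
\begin{equation}\label{primary}
\eps_{ab}(\beta)=\eps_a(u\beta)\,\eps_b(v\beta),\qquad
\eps_1(m\beta)=\eps_1(mu\beta)\,\eps_1(mv\beta).
\end{equation}
Let $H$ be the quotient of $\GL_a\times\GL_b\times\GL_{ab}$ by the subgroup $\{(t^u,t^v,t)\}$, and let $\beta$ be the resulting gerbe. We integrate $\eps_{ab}(\beta)\eps_1(m\beta)$ on $BH$ in two ways.

Over $B\PGL_{ab}$, the stack $BH$ is the product of $\Vect_a(u\beta)$ and $\Vect_b(v\beta)$. By \eqref{primary} the integral is a unit times $M(ab,m)$.

On the other hand, $BH$ is $\Vect_{ab}(\beta)$ over $BH'$, where $H'$ is the quotient of $\GL_a\times\GL_b$ by $\{(t^u,t^v)\}$. The character $\det(g)^{v/a}\det(h)^{-u/b}$ identifies $H'$ with $\PGL_a\times\PGL_b\times\Gm$, and $u\beta$, $v\beta$ are the gerbes of the first two factors. By \eqref{primary} the integral is a unit times $M(a,m)M(b,m)$.
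\end{proof}

\section{Finite groups}\label{finite}

Let $G$ be a finite group. For a $G$-variety $X$ we write $[X]\in K(BG)$ for the class of the stack $[X/G]$. In particular $\int_{BG}[G/H]\,x=\int_{BH}x$ for a subgroup $H$. We denote by $\cB(G)\subset K(BG)$ the image of $\Burn(G)\otimes\Lambda$, where $\Burn(G)$ is the Burnside ring. An element of $\Burn(G)$ is determined by its \emph{marks}, the numbers of points fixed by the subgroups of $G$.

\subsection{Reflection groups}

The next statement extends T.~Ekedahl's computation of $\{BS_n\}$ (\cite{Ek2}). For earlier work on reflection groups see \cite{DM} and \cite{MS}.

\begin{prop}\label{refl}
Let $G$ act linearly on $V$. Let $W$ be a normal subgroup which acts faithfully and is generated by complex reflections. Then the morphism $BG\to B(G/W)$ has class $1$ in $K(B(G/W))$.

In particular $\{BW\}=1$. More generally, the stack $[Y/W]$ has the same class as the variety $Y/W$, for every $W$-stable locally closed subset $Y\subset V$.
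\end{prop}

\begin{proof}
We argue by induction on $|W|$, and may assume $W\ne1$. For a subgroup $W'\subset W$, let $X$ be the set of vectors whose stabilizer in $W$ is $W'$, and let $G'$ be the normalizer of $W'$ in $G$. The morphism
\[
[V/G]\longrightarrow[(V/W)/(G/W)]
\]
is stratified by the morphisms $[X/G']\to[X/(G'/W')]$, which are base changes of $BG'\to B(G'/W')$. When $X$ is non-empty, $W'$ is generated by reflections (\cite{St}). So by induction corresponding strata have equal classes, except perhaps for $X=V^W$.

The quotient $V/W$ is an affine space, on which $G/W$ acts linearly in suitable coordinates. Let $b$ be the class of $BG$, and put $n=\dim V$, $f=\dim V^W<n$. We obtain $\LL^nb-\LL^n=\LL^fb-\LL^f$, whence $b=1$. For the last assertion, take $G=W$ and intersect the strata with $Y$.
\end{proof}

\subsection{Permutation tori}

If $G$ acts on a diagonalizable group $D$, we write $[BD]\in K(BG)$ for the class of $B(D\rtimes G)$. For a finite $G$-set $E$, let $P=\Gm^E$ be the torus with character lattice $\Z E$. By Hilbert's Theorem 90, the torsors under its twisted forms are trivial at every point. For equivariant exact sequences, Lemma~\ref{generic} thus gives
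\begin{equation}\label{seq}
\begin{aligned}
1\to D\to P\to D'\to1\quad&\Longrightarrow\quad[D']=[P]\,[BD],\\
1\to P\to D\to D'\to1\quad&\Longrightarrow\quad[D]=[P]\,[D'].
\end{aligned}
\end{equation}
In the first line one uses the $P$-torsor $D'\to BD$. In particular $[BP]=[P]^{-1}$.

The space $\A^E$ is the disjoint union of the tori $\Gm^S$ for $S\subset E$. Iterating, we find, by scissor relations between $G$-varieties alone,
\begin{equation}\label{chains}
\Gm^E=\sum_{k\ge0}(-1)^k\coprod_{E=S_0\supsetneq\dots\supsetneq S_k}\A^{S_k}.
\end{equation}
The right hand side is a signed sum of equivariant vector bundles over finite $G$-sets. Let $a_j(E)\in\Burn(G)$ be the signed sum of the bases of those of rank $j$. Then $[P]=\sum_ja_j(E)\LL^j$, as in \cite{Ro}, and $a_{|E|-1}(E)=-E$.

The mark of $\sum_ja_j(E)\LL^j$ at a subgroup $H$ is $\prod_O(\LL^{|O|}-1)$, the product being over the orbits of $H$ in $E$. These marks are units of $\Lambda$, and the ring of all functions from subgroups to $\Lambda$ is integral over $\Burn(G)\otimes\Lambda$. Hence \emph{$[P]$ is a unit of $\cB(G)$}.

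\begin{prop}\label{lattice}
If the $G$-lattices $\Z E$ and $\Z E'$ are isomorphic, then $[E]=[E']$ in $K(BG)$.
\end{prop}

\begin{proof}
To a $G$-variety $X$ we attach the series
\[
Z(X,t)=\sum_{n\ge0}\big[\,[X^n/(S_n\times G)]\,\big]\,t^n\in K(BG)[[t]].
\]
It is multiplicative on equivariant stratifications. For an equivariant vector bundle of rank $j$ over $X$, the series is $Z(X,\LL^jt)$.

Let $F$ be a finite $G$-set. The stabilizers of $S_n$ in $F^n$ are reflection groups in $\C^n$. Proposition~\ref{refl} therefore shows that $Z(F,t)$ is the image of the series
\[
\sigma(F,t)=\sum_n{\rm Sym}^n(F)\,t^n\in\Burn(G)[[t]].
\]
Extend $\sigma$ multiplicatively to $\Burn(G)$, and define additive operations $\psi_n$ by $t\sigma'(a,t)/\sigma(a,t)=\sum_n\psi_n(a)t^n$. The mark of $\sigma(F,t)$ at $H$ is $\prod_O(1-t^{|O|})^{-1}$. So the mark of $\psi_n(F)$ is the sum of the sizes of those orbits of $H$ whose size divides $n$. It follows that $\psi_n$ is the identity when $n$ is prime to $|G|$.

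By \eqref{chains} we have $Z(\Gm^E,t)=\prod_j\sigma(a_j(E),\LL^jt)$. The $G$-varieties $\Gm^E$ and $\Gm^{E'}$ are isomorphic. Comparing logarithmic derivatives gives, in $K(BG)$,
\[
\sum_j\big(a_j(E)-a_j(E')\big)\,\LL^{jn}=0\qquad\text{for all $n\ge1$ prime to $|G|$.}
\]
The differences $\LL^n-\LL^{n'}$, $n\ne n'$, are units. By Vandermonde's determinant, each $a_j(E)-a_j(E')$ vanishes in $K(BG)$. Take $j=|E|-1$.
\end{proof}

\subsection{Induction from solvable subgroups}

By a theorem of A.~Dress (\cite{Dr}), the ring $\Burn(G)$ contains an idempotent $e$ whose mark is $1$ at the solvable subgroups and $0$ at the others.

\begin{thm}\label{solv}
The image of $e$ in $K(BG)$ is $1$.
\end{thm}

\begin{proof}
Write $1-e=E-E'$, and put $M=\Z E$, $M'=\Z E'$. The sets $E$ and $E'$ have the same marks at every extension of a cyclic group by a group of prime power order. By Conlon's theorem (\cite{CR}, \S81), $M\otimes\Z_\ell\simeq M'\otimes\Z_\ell$ for all primes $\ell$. By Roiter's lemma (\cite{CR}, \S31), we can then embed $M'$ in $M$ so that $X=M/M'$ is killed by an integer $m$ prime to $|G|$. Since $M/mM\simeq M'/mM'$, we have $M\otimes X\simeq M'\otimes X$.

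Let $Y$ be the fibre product of $M\otimes M$ and $M'\otimes M$ over this finite module. It fits in exact sequences
\[
0\to M'\otimes M'\to Y\to M\otimes M\to0,\qquad
0\to M\otimes M'\to Y\to M'\otimes M\to0.
\]
Their classes are killed by $m$, by construction. They are also killed by $|G|$, as is every extension of lattices. So both sequences split, and Proposition~\ref{lattice} gives $([E]-[E'])^2=0$. As $1-e$ is idempotent, its image is zero.
\end{proof}

\section{Projective linear groups}\label{pgl}

Bergh's theorem and \eqref{massformula} give $M(2)=M(3)=0$. Since $\SL_4/\mu_2=\SO_6$, the theorem of \cite{TV} then gives $M(4,2)=0$. We now treat $M(4)$, $M(5)$ and $M(7)$.

\subsection{The degree four}

\begin{prop}\label{four}
One has $\{B\PGL_4\}=\{\PGL_4\}^{-1}$ and $M(4)=0$.
\end{prop}

\begin{proof}
Let $V=\C^4$. The $2\alpha$-bundles $\Lambda^2V$ and $V\otimes V$ have ranks $6$ and $16$, so the index of $2\alpha$ divides $2$. Put $\eta=\eps_2(2\alpha)=1-\eps_1(2\alpha)$. By \eqref{massformula},
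\[
\{B\PGL_4\}=\{B\SO_6\}+\int_{B\PGL_4}\eta .
\]
By Lemma~\ref{real} it is enough to show that the last integral lies in $\Lambda$.

\smallskip
\emph{Reduction to a monomial group.} By Proposition~\ref{idem}(ii), the integral is multiplied by a unit when we pass to $\Gr_2(\Lambda^2V)$, the space of lines in $\P^5$. A line which is tangent to the Klein quadric, and not contained in it, determines a point of $\P(\Lambda^2V)$. A line contained in the quadric determines a point of $\P(V)$. In both cases $2\alpha$ is split, and $\eta$ vanishes. The remaining lines form one orbit. They correspond to the unordered decompositions $V=V_1\oplus V_2$ into planes, with stabilizer $(\GL_2\wr S_2)/\Gm$.

We repeat the argument for this group, with the $2\alpha$-bundle $V_1\otimes V_2$ and the Segre quadric in $\P^3$. A line contained in that quadric determines a line in $V_1$ or in $V_2$, so again only the orbit of secant lines contributes. Its stabilizer consists of the monomial matrices which preserve two partitions of the four coordinates into pairs. It is $T\rtimes\Gamma$, where $\Gamma=\{0,a,b,c\}$ is the Klein group, $P=\Gm^\Gamma$ and $T=P/\Gm$. In view of \eqref{eps1}, we must show that
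\begin{equation}\label{toshow}
\int_{B\Gamma}\Big([BT]-(\LL-1)[B(P/\mu_2)]\Big)\in\Lambda .
\end{equation}
The subgroups of $\Gamma$ are reflection groups, so $\int_{B\Gamma}$ maps $\cB(\Gamma)$ into $\Lambda$.

The six products $t_gt_h$, $g\ne h$, embed $P/\mu_2$ in a permutation torus. Its image is defined by the equality of the three products of complementary coordinates, so the quotient is $\Gm^2$ with trivial action. By \eqref{seq}, $[B(P/\mu_2)]\in\cB(\Gamma)$.

Next, embed $T$ in $P\times P$ by $p_g=t_g/t_{g+a}$ and $q_g=t_g/t_{g+b}$. The characters of the quotient are the cycles of a square whose edges are doubled. They are generated by
\[
u_g=p_gp_{g+a},\qquad v_g=q_gq_{g+b},\qquad w_g=p_g\,q_{g+a}\,p_{g+c}\,q_{g+b},
\]
which depend only on $g$ modulo $a$, $b$, $c$ respectively. The quotient is thus the torus
\[
S=\{ww'=uu'vv'\}\subset\Gm^6,
\]
where $\Gamma$ exchanges the members of the three pairs through its three non-trivial characters. By \eqref{seq}, $[BT]=[S][P]^{-2}$. Hence \eqref{toshow} follows if $\int_{BH}[S]\in\Lambda$ for each subgroup $H\subset\Gamma$. A proper subgroup fixes one of the coordinates, and by eliminating that coordinate we see that $S$ is a permutation torus for it.

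\smallskip
\emph{The case $H=\Gamma$.} Each subgroup of $\Gamma$ is a direct factor, and its classifying stack has class $1$. So the stack $[S/\Gamma]$ has the class of the variety $S/\Gamma$. Write the three pairs as $s_i\pm d_i$, and put $m=uu'$, $n=vv'$, $z=d_1d_2d_3$. Then $S/\Gamma$ is the part $m\ne0$ of
\[
X=\{z^2=(s_1^2-m)(s_2^2-n)(s_3^2-mn),\ n\ne0\}.
\]
Separating the cases $s_1s_3\ne0$ and $s_1s_3=0$, we find that the part $m=0$ has class $(\LL-1)^4+\LL(\LL-1)(2\LL-1)$.

Over $B=\{(s_1,s_2,s_3,n):n\ne0\}$, the variety $X$ is the family of affine conics
\[
z^2=\kappa\,(m-s_1^2)(m-s_3^2/n),\qquad\kappa=n(s_2^2-n).
\]
Let $Z\subset B$ be the locus $s_3^2=ns_1^2$, where the two roots meet, and let $\tilde B$, $\tilde Z$ be the covers $t^2=\kappa$ of $B$, $Z$. For $\kappa=0$ the reduced conic is a line. For $\kappa\ne0$ it is a projective line minus $\tilde B$ outside $Z$, and a pair of lines indexed by $\tilde Z$ over $Z$. Therefore
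\[
\{X\}=\LL\{B\}-\big(\{\tilde B\}-\{B\}\big)+\LL\big(\{\tilde Z\}-\{Z\}\big).
\]
With $t=nr$, the cover has equation $n(1+r^2)=s_2^2$, and this surface has class $\LL(\LL-1)$. So $\{\tilde B\}=\{B\}=\LL^3(\LL-1)$, and the parts of $\tilde Z$ and $Z$ where $s_1=0$ have equal classes. Where $s_1\ne0$ we have $n=\nu^2$ with $\nu=s_3/s_1$. That part of $Z$ has class $\LL(\LL-1)^2$. The corresponding part of $\tilde Z$ is the product of $\Gm$ with $\{(t/\nu)^2=s_2^2-\nu^2,\ \nu\ne0\}$, of class $(\LL-1)^3$. Altogether $\{S/\Gamma\}=(\LL-1)^2(\LL^3-1)$.

This proves \eqref{toshow}. The equality $M(4)=0$ follows from \eqref{massformula}.
\end{proof}

\subsection{Prime degree}

Let $p$ be a prime. We identify $S_p$ with the group of permutations of $\F_p$, and denote by $N\subset S_p$ the group of affine transformations. Put
\[
P=\Gm^{\F_p},\qquad T=P/\Gm,\qquad T_0=\ker(P\to\Gm),
\]
the last map being the product of the coordinates. By \eqref{seq}, $[T]=[P]/(\LL-1)$ is a unit of $\cB(S_p)$. We say that an element of $K(BS_p)$ is \emph{transitive} if it restricts to zero on every intransitive subgroup. Such elements form an ideal.

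\begin{lem}\label{toN}
If $y\in K(BS_p)$ is transitive, then $\int_{BS_p}y=\int_{BN}y$.
\end{lem}

\begin{proof}
The set $S_p/N$ is that of the Sylow $p$-subgroups. By Galois' theorem, a solvable transitive subgroup has a normal subgroup of order $p$, so it fixes exactly one point of $S_p/N$. With $e$ as in Theorem~\ref{solv}, the marks of $e\,(1-S_p/N)$ therefore vanish at all transitive subgroups. Considering a maximal subgroup among those which occur in this element, we see that it is a combination of sets $S_p/H$ with $H$ intransitive. Thus it kills $y$, and $y=[S_p/N]\,y$ by Theorem~\ref{solv}.
\end{proof}

Let $U\subset\A^{\F_p}$ be the set of points with distinct coordinates, and let $\Delta$ be the line of constants. The complement of $U\cup\Delta$ is a union of strata induced from the stabilizers of non-trivial partitions of $\F_p$. These stabilizers are intransitive, since $p$ is prime. Hence
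\begin{equation}\label{strata}
[Z]\,y=[Z\cap U]\,y+[Z\cap\Delta]\,y
\end{equation}
for every transitive $y$ and every $S_p$-stable subvariety $Z\subset\A^{\F_p}$.

\begin{prop}\label{prime}
The elements $x=[BT]-[T]^{-1}$ and $y=[T_0]-[T]$ are transitive, and
\[
M(p)=\frac{\LL^p-\LL}{\LL^{p^2}-\LL}\int_{BN}x,\qquad\int_{BN}y=0 .
\]
\end{prop}

\begin{proof}
By \eqref{eps1}, $x$ is the push-forward of $\eps_p(\alpha)=1-\eps_1(\alpha)$ along $B(T\rtimes S_p)\to BS_p$. Over an intransitive subgroup, a proper stable subset of $\F_p$ gives an $\alpha$-bundle of rank less than $p$. So $x$ is transitive.

Now integrate $\eps_p(\alpha)$ over the vector bundle of $p\times p$ matrices on $B\PGL_p$. In a division algebra of degree $p$, a non-central element generates a field of degree $p$. Thus $\eps_p(\alpha)$ vanishes outside the scalars and the matrices with distinct eigenvalues. The latter form the stack $[U/(T\rtimes S_p)]$. With \eqref{strata} we get
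\[
(\LL^{p^2}-\LL)\,M(p)=\int_{BS_p}[U]\,x=(\LL^p-\LL)\int_{BS_p}x .
\]

The orbits of an intransitive subgroup have sizes with no common factor. For such a subgroup $P\to\Gm$ has an equivariant section, so that $P\simeq T_0\times\Gm$. Hence $y$ is transitive. Finally $T_0/S_p=\A^{p-1}$ and $P/S_p=\A^{p-1}\times\Gm$, so $\int_{BS_p}y=0$ by Proposition~\ref{refl}. Both formulas now follow from Lemma~\ref{toN}.
\end{proof}

\subsection{The tori $T_j$}

From now on $p=5$ or $7$. Let $R=\Z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity, and let $\fp=(1-\zeta)R$. We identify $C=\F_p^*$ with the Galois group, and write $\tau_a$ for the automorphism $\zeta\mapsto\zeta^a$. The transformation $i\mapsto ai+b$ acts on $R$ by $r\mapsto\zeta^b\tau_a(r)$. The natural map $\Z[\F_p]\to R$ then identifies the character lattices of $T_0$ and $T$ with $R$ and $\fp$.

Let $T_j$ be the torus with character lattice $\fp^j$. It depends only on $j$ modulo $p-1$, and $T_1=T$. On $\fp^j/\fp^{j+1}$ the translations act trivially and $\tau_a$ acts by $a^j$. For $d\mid p-1$, let $C_d\subset C$ be the subgroup of order $d$, and put $N_d=\F_p\rtimes C_d$. Every subgroup of $N$ is conjugate to some $C_d$ or equal to some $N_d$.

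\begin{lem}\label{tori}
{\rm(i)} One has $\{BH\}=1$ for every subgroup $H\subset N$.

{\rm(ii)} In $K(BN)$ one has $[BT]\,[T_2]=1$.

{\rm(iii)} The product $[T_0][T_2]$ is a unit of $\cB(N)$.

{\rm(iv)} The restriction of $[T_0]$ to $N_2$ lies in $\cB(N_2)$.
\end{lem}

\begin{proof}
(i) Let $D$ be the kernel of the isogeny $T_1\to T_2$. Its character group is $\fp/\fp^2$. The element $\tau=\tau_{-2}$ generates $C$, and $f=1+\tau-\tau^{(p-1)/2}$ kills $\fp/\fp^2$. Evaluating the characters of $C$ on $f$, one finds that $f\,\Z C$ has index $p$ in $\Z C$. There is thus an exact sequence
\[
1\to D\to\Gm^C\to\Gm^C\to1,
\]
and $[BD]=1$ in $K(BN)$ by \eqref{seq}. Since $D\rtimes C_d\simeq N_d$, we get $\{BN_d\}=\{BC_d\}$. The latter class is $1$, a cyclic group being a reflection group.

(ii) The morphism $B(D\rtimes N)\to B(T\rtimes N)$ is a torsor under $T_2$. It suffices to show that it is trivial at every point, for then $[BD]=[T_2][BT]$. A point is given by a field $F$, an $N$-torsor over $F$ by which we twist the tori, and a class $\xi\in H^1(F,T_1)$. We must see that $\xi$ dies in $H^1(F,T_2)$.

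The class $\xi$ is killed by $p$, since the $p$-th power map of $T$ factors through $P$. Over an extension of $F$ of degree prime to $p$, the $N$-torsor reduces to $N_1$. As a map of $N_1$-lattices, the inclusion $\fp^2\subset\fp$ factors as
\[
\fp^2\xrightarrow{(1-\zeta)^{-1}}\fp\hookrightarrow\Z[\F_p]\longright R\xrightarrow{\,1-\zeta\,}\fp .
\]
So over this extension $T_1\to T_2$ factors through $P$, and the image of $\xi$ is trivial. By restriction and corestriction it is trivial over $F$.

(iii) Consider the projective $R$-modules of finite type with a semilinear action of $C_d$, on which we let the translations act by multiplication by the powers of $\zeta$. Every short exact sequence of these splits. Indeed, $R$ contains an element of trace $1$ for $C_d$, because $-\zeta$ has trace $1$ for $C$, and one averages an $R$-linear section by means of it.

For $C$ itself, Galois descent shows that every such non-zero module has a quotient of rank one. That quotient is a $C$-stable fractional ideal, hence a rational multiple of a power of $\fp$. So the module is a direct sum of ideals $\fp^j$, and the exponents modulo $p-1$ are read from the characters of $C$ on its reduction modulo $\fp$. In particular
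\[
\fp\otimes\Z[C/C_d]\simeq\bigoplus_{j\equiv1\ ({\rm mod}\ d)}\fp^j\qquad(j\in\Z/(p-1)\Z).
\]
The left hand side is the lattice of the quotient of $\Gm^{\F_p\times C/C_d}$ by $\Gm^{C/C_d}$. By \eqref{seq}, $t_d=\prod_{j\equiv1\,(d)}[T_j]$ is therefore a unit of $\cB(N)$. Now $[T_0][T_2]$ equals $t_1/t_2$ for $p=5$, and $t_1t_6/(t_2t_3)$ for $p=7$.

(iv) By the splitting just proved, the $N_2$-lattice $\fp\otimes\Z[C_2]$ is the sum of $\fp$ and $\fp\otimes\sgn$. Multiplication by $\zeta-\zeta^{-1}$ identifies $R$ with $\fp\otimes\sgn$. As above, $[T][T_0]$ is then a unit of $\cB(N_2)$, and so is $[T]$.
\end{proof}

For $p=7$, the subgroup $N_3$ requires a separate argument.

\begin{lem}\label{seven}
Let $p=7$ and $y=[T_0]-[T]$. Then $\int_{BN_3}y\in\Lambda$.
\end{lem}

\begin{proof}
Let $Z\subset\A^7$ be the quadric cone $\sum x_i=\sum x_i^2=0$. We compute the integral $J=\int_{BS_7}[Z]\,y$ in two ways.

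\smallskip
\emph{First computation.} Let $\chi=[N/N_3]-1$. We claim that, in $K(BN)$,
\begin{equation}\label{cone}
[Z]=\LL^5+(\LL^3-\LL^2)\,\chi .
\end{equation}
Take an $N$-torsor over a field $F$. It twists the form $\sum x_i^2$ on the hyperplane $\sum x_i=0$ into a form $q$, and twists $N/N_3$ into an algebra $F[\sqrt\delta]$. The subgroup $C_2$ has odd index in $N$, maps onto $N/N_3$, and has two eigenspaces of dimension three in the hyperplane. So over an extension of odd degree, $q$ becomes the sum of three copies of $\langle1,\delta\rangle$. As $\sqrt{-1}\in F$, Springer's theorem shows that $q$ is the sum of $\langle1,\delta\rangle$ and of two hyperbolic planes.

The cone of $\langle1,\delta\rangle$ has class $\LL+(\LL-1)\chi$. Adding a hyperbolic plane to a form of dimension $n$ changes the class $c$ of its cone into $\LL c+(\LL-1)\LL^n$. Now \eqref{cone} follows from Lemma~\ref{generic}. By Lemma~\ref{toN} and Proposition~\ref{prime},
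\[
J=(\LL^3-\LL^2)\int_{BN_3}y .
\]
It remains to prove that $J\in\Lambda$.

\smallskip
\emph{Second computation.} Let $Y$ be the variety of pairs of coprime polynomials $(g,\theta)$ with
\[
g=X^7+c_3X^4+\dots+c_7,\qquad\deg\theta\le6 .
\]
Let $Y_1\subset Y$ be the locus where the norm of $\theta$ in $\C[X]/(g)$, which is the resultant ${\rm Res}(g,\theta)$, equals $1$. We examine the difference $\{Y_1\}-\{Y\}/(\LL-1)$ over the space of polynomials $g$.

The separable $g$ contribute $\int_{BS_7}[Z\cap U]\,y$. This equals $J$ by \eqref{strata}, since $Z\cap\Delta$ is a point and $\int_{BS_7}y=0$. The polynomial $X^7$ contributes $6\LL^6$. Any other $g$ has roots of two different multiplicities. Over its field of definition it is then a product of two coprime factors of degrees $d$ and $7-d$, with $0<d<7$. The norm has a homomorphic section in that case, and these $g$ contribute zero. Thus
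\[
J=\{Y_1\}-\{Y\}/(\LL-1)-6\LL^6,
\]
and it suffices to see that $\{Y\}$ and $\{Y_1\}$ lie in $\Z[\LL]$.

Run Euclid's algorithm, with monic polynomials $g_i$ and $q_i$:
\[
g=g_0,\quad\theta=c\,g_1,\quad g_{i-1}=q_ig_i-b_ig_{i+1}\ \ (1\le i<r),\quad g_{r-1}=q_r,\quad g_r=1 .
\]
This stratifies the coprime pairs, with $g$ monic of degree $7$, by the degrees $d_i\ge1$ of the $q_i$, whose sum is $7$. On each stratum the coefficients of the $q_i$ and the non-zero scalars $c,b_1,\dots,b_{r-1}$ are free coordinates, and
\[
{\rm Res}(g,\theta)=\pm\,c^7\prod_{i=1}^{r-1}b_i^{\,d_{i+1}+\dots+d_r}.
\]
Write $q_i=X^{d_i}+a_iX^{d_i-1}+a_i'X^{d_i-2}+\cdots$, with $a_i'=0$ if $d_i=1$. The vanishing of the coefficients of $X^6$ and $X^5$ in $g$ reads
\[
\sum_ia_i=0,\qquad\sum_ia_i'+\sum_{i<j}a_ia_j=\sum_{i:\ d_i=d_{i+1}=1}b_i .
\]
If some $d_i\ge2$, these equations can be solved for $a_i$ and $a_i'$. The strata of $Y$ and $Y_1$ are then products of an affine space with a coset of a diagonalizable group, and their classes lie in $\Z[\LL]$.

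There remains the stratum where all $d_i=1$. Its equation is $Q(a)=b_1+\dots+b_6$, where $Q$ is a non-degenerate quadratic form on the hyperplane $\sum a_i=0$. This form is hyperbolic. Hence $Q$ is a trivial fibration over $\Gm$, and all its fibres have classes in $\Z[\LL]$. We are left with the locus $\sum b_i=0$ in the torus $\Gm^7$ of the $(c,b)$, and in the coset $c^7\prod b_i^{7-i}=\pm1$. The first has class in $\Z[\LL]$. For the second, put $r_i=b_i/b_{7-i}$ for $i=1,2,3$, and $c'=c\,b_4b_5b_6$. The equations become
\[
c'^{\,7}r_1^6r_2^5r_3^4=\pm1,\qquad\sum_{i=1}^3(1+r_i)\,b_{7-i}=0 .
\]
Stratify the coset defined by the first equation according to the set of $i$ with $r_i=-1$. By inclusion and exclusion, the strata have classes in $\Z[\LL]$. After rescaling $b_4,b_5,b_6$, the second equation defines over each stratum a trivial fibration. Its fibre is given in $\Gm^3$ by the vanishing of a sum of coordinates, and has class in $\Z[\LL]$ as well.
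\end{proof}

\subsection{Proof of the formula for the divisors of $420$}

\begin{thm}\label{main}
If $n$ divides $420$, then $\{B\PGL_n\}=\{\PGL_n\}^{-1}$ in the Grothendieck ring of stacks over $\C$.
\end{thm}

\begin{proof}
By Proposition~\ref{mass}, it is enough to show that $M(e)=0$ for $e=2,3,4,5,7$. The first three cases are settled, so let $p=5$ or $7$.

We first check that $\int_{BH}[T_0]\in\Lambda$ for every subgroup $H\subset N$. By Lemma~\ref{tori}(i), $\int_{BH}$ maps $\cB(H)$ into $\Lambda$. Since $[T]\in\cB(H)$, we may equally well integrate $y=[T_0]-[T]$. For $H=C_d$ we have $y=0$. The groups $N_1$ and $N_2$ are covered by Lemma~\ref{tori}(iv), the group $N$ by Proposition~\ref{prime}, and the group $N_3$, when $p=7$, by Lemma~\ref{seven}. It follows that $\int_{BN}\theta\,[T_0]\in\Lambda$ for every $\theta\in\cB(N)$.

By Lemma~\ref{tori}(ii) and (iii), $[BT]=[T_2]^{-1}=\theta\,[T_0]$ for some $\theta\in\cB(N)$. Moreover $[T]^{-1}\in\cB(N)$. Hence $\int_{BN}x\in\Lambda$, and $M(p)\in\Lambda$ by Proposition~\ref{prime}. Then \eqref{massformula} shows that $\{B\PGL_p\}\in\Lambda$. By Lemma~\ref{real} this class is $\{\PGL_p\}^{-1}$, and so $M(p)=0$.
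\end{proof}

\section{Other quotients by the centre}\label{other}

The masses depend on the index of the Brauer class, and not on the size of the group in which it arises. The computations above therefore apply to groups of arbitrarily large rank.

\begin{thm}
The expected class formula holds over $\C$ for the following groups.

{\rm(i)} The groups $\SL_n/\mu_m$, where $m\mid n$ and the largest divisor of $n$ composed of prime factors of $m$ divides $420$. Examples are $\SL_n/\mu_2$ for $8\nmid n$, and $\SL_n/\mu_p$ for $p=3,5,7$ and $p^2\nmid n$.

{\rm(ii)} The groups $\PSp_{2n}$, where $4\nmid n$.
\end{thm}

\begin{proof}
(i) By Proposition~\ref{mass}, it suffices to show that $M(e,m)=0$ for every power $e>1$ of a prime $p$ which divides $n$. If $p\nmid m$, the classes $\alpha$ and $m\alpha$ on $B\PGL_e$ have the same index at every point, and $M(e,m)=0$ by Lemma~\ref{transfer}. If $p\mid m$, then $e$ divides $420$. Either $e\mid m$ and $M(e,m)=M(e)$, or $e=4$ and $m\equiv2$ modulo $4$, in which case $M(e,m)=M(4,2)$ by the same lemma. All these masses vanish.

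(ii) Let $\alpha$ be the gerbe on $B\PSp_{2n}$ defined by $\GSp_{2n}$. Fix $e=2$ or $4$, and put $s_n=\int_{B\PSp_{2n}}\eps_e(\alpha)$. We claim that $s_n=0$ for every $n\ge1$.

Let $\cS=B(\GL_{2n}/\mu_2)$. By \eqref{eps1} and Proposition~\ref{mass}(i), $\int_\cS\eps_e(\alpha)$ is a multiple of $M(e,2)$, hence is zero. The alternating forms in $2n$ variables make up a vector bundle on $\cS$, which we stratify by the rank $2r$. The stratum $r=n$ is $B\PSp_{2n}$, and the stratum $r=0$ is $\cS$. For $0<r<n$ the stabilizer is the semi-direct product of a vector group with $(\Sp_{2r}\times\GL_{2n-2r})/\mu_2$. The classifying stack of this last group is $\Vect_{2n-2r}(\alpha)$ over $B\PSp_{2r}$. By Proposition~\ref{idem}(iii), the integral of $\eps_e(\alpha)$ on that stratum is a multiple of $s_r$. The claim follows by induction on $n$.

If $4\nmid n$, the index of $\alpha$ is a power of $2$ dividing $2n$, so it divides $4$. By the claim and \eqref{eps1},
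\[
\{B\PSp_{2n}\}=\int_{B\PSp_{2n}}\eps_1(\alpha)=(\LL-1)\{B\GSp_{2n}\}=\{B\Sp_{2n}\}.
\]
As $\Sp_{2n}$ is special, this equals $\{\Sp_{2n}\}^{-1}=\{\PSp_{2n}\}^{-1}$.
\end{proof}

Proposition~\ref{mass} reduces the formula for an arbitrary $\PGL_n$ to the masses in prime power degree, and Proposition~\ref{prime} reduces the prime degrees to the affine group of the line. We have not computed these masses outside the five cases above. For $p\ge11$ our argument stops at Lemma~\ref{tori}(iii), whose proof uses that $\F_p^*$ has only two faithful characters.

\end{document}
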